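\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\CR}{CR}

\title[Singular quasi-hyperbolicity]{Robust expansiveness and singular quasi-hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
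\keywords{robust expansiveness, quasi-Anosov condition, sectional-hyperbolicity, multi-singular hyperbolicity, star flow}
\subjclass[2020]{Primary: 37C10. Secondary: 37D30, 37C20, 37C29.}

\begin{document}

\begin{abstract}
We give a condition on the linearized flow over a compact invariant set of a $C^1$ vector field which implies robust expansiveness in the sense of Komuro. It excludes bounded normal vectors along single orbits and along finite chains of orbits, linked at singularities by two inequalities between Lyapunov exponents. It asks for no dominated splitting and no Lorenz-like singularities, and every sectional-hyperbolic or multi-singular hyperbolic set satisfies it. The condition is also necessary whenever each chain recurrence class of the set is a hyperbolic singularity or is multi-singular hyperbolic. In particular, it characterizes all robustly expansive invariant sets of an open and dense set of star flows.
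\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hyperbolicity is sufficient for robust expansiveness, but it is not necessary. Ma\~n\'e \cite{Ma} proved that a diffeomorphism is $C^1$ robustly expansive exactly when it is \emph{quasi-Anosov}, meaning that no non-zero tangent vector has a bounded orbit. Franks and Robinson \cite{FR} found such a map which is not Anosov. Flows without singularities were treated by Moriyasu, Sakai and Sun \cite{MSS}.

For flows with singularities the appropriate notion is due to Komuro \cite{Ko}, who verified it for the geometric Lorenz attractor. It was established for singular-hyperbolic attractors of $3$-flows in \cite{APPV}. Araujo and Cerqueira \cite{AC} proved that a sectional-hyperbolic attracting set is robustly expansive if its center-unstable bundle has dimension two, or if the vector field is strongly dissipative. They conjectured that neither restriction is needed. Wen and Wen \cite{WW} obtained a rescaled form of expansiveness for the multi-singular hyperbolic sets of Bonatti and da Luz \cite{BdL}. The strongest result known to us is the recent theorem of Pacifico, Yang, Yang and Zheng \cite{PYYZ}: \emph{every multi-singular hyperbolic set is robustly Komuro expansive}. It settles the conjecture when all the singularities are Lorenz-like.

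These theorems assume a dominated splitting over the whole set and restrict the eigenvalues of every singularity. They are singular versions of the implication from hyperbolicity to expansiveness. Our aim is a singular version of Ma\~n\'e's criterion.

We define \emph{singular quasi-hyperbolicity} and prove that it implies robust expansiveness. This contains the expansiveness theorems of \cite{AC,PYYZ} and the whole conjecture. It also applies to sets with contracting Lorenz singularities, saddle-foci, or pieces of different indices. We then show that \emph{no weaker condition suffices} if the chain recurrent part of the set is multi-singular hyperbolic. We do not remove this last assumption from the converse; see Conjecture~\ref{conj}.

The main tool compares two orbits which enter and leave a neighborhood of a saddle together, although they may spend very different times there. It uses only the linear equations satisfied by differences of solutions. The proof of expansiveness therefore needs no invariant foliation and no linearizing coordinates.

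\section{Statement of the results}

Throughout, $G$ is a $C^1$ vector field with flow $\phi_t$ on a closed Riemannian $m$-manifold $M$, and $\Lambda$ is a compact invariant set. Vector fields carry the $C^1$ topology. For a regular point $x$ we identify $N_x=G(x)^\perp$ with $T_xM/\RR G(x)$, and $\psi_t$ denotes the linear Poincar\'e flow induced on these spaces by $D\phi_t$. We write $\cO^\pm(x)$ for the half-orbits of $x$. The \emph{index} of a hyperbolic singularity is its stable dimension.

Let $\CR(\Lambda)$ be the chain recurrent set of the flow restricted to $\Lambda$. Its chain recurrence classes are the \emph{classes} of $\Lambda$. A class is \emph{regular} if it contains a regular point.

\subsection{Robust expansiveness}

The orbits of $x$ and $y$ are \emph{$\delta$-close} if $d(\phi_tx,\phi_{h(t)}y)\le\delta$ for all $t$, where $h:\RR\to\RR$ is continuous, increasing and onto. We use the same term for half-orbits and arcs.

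\begin{definition}
The field $G$ is \emph{expansive} on $\Lambda$ if each $\epsilon>0$ admits a $\delta>0$ with the following property. Whenever the orbits of $x,y\in\Lambda$ are $\delta$-close by means of $h$, we have $\phi_{h(t_0)}y\in\phi_{[t_0-\epsilon,t_0+\epsilon]}x$ for some $t_0$.

The set $\Lambda$ is \emph{robustly expansive} if there are a compact neighborhood $U$ of $\Lambda$ and a neighborhood $\cV$ of $G$ such that each $Y\in\cV$ is expansive on $\Lambda_Y(U)=\bigcap_{t\in\RR}\phi^Y_t(U)$, with $\delta$ independent of $Y$.
\end{definition}

For attracting sets this is the notion used in \cite{AC}.

\subsection{Singular quasi-hyperbolic sets}

Let $\sigma$ be a hyperbolic singularity and $x\in W^s(\sigma)\setminus\{\sigma\}$. For $v\in N_x$ put
\[
\lambda(x)=-\lim_{t\to+\infty}\frac1t\log|G(\phi_tx)|,\qquad
\chi^+(v)=\max\Big\{0,\lim_{t\to+\infty}\frac1t\log|D\phi_tv|\Big\}.
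\]
Thus $\lambda(x)>0$ is the rate at which $x$ approaches $\sigma$. The number $\chi^+(v)$ depends only on $v$ modulo $G(x)$, and it vanishes exactly when $v$ is tangent to $W^s(\sigma)$. For $y\in W^u(\sigma)\setminus\{\sigma\}$ and $w\in N_y$, the same formulas applied to $-G$ define $\mu(y)$ and $\chi^-(w)$.

\begin{definition}
With $x$ and $y$ as above, a non-zero vector $v\in N_x$ is \emph{linked} to a non-zero vector $w\in N_y$ if
\[
\chi^+(v)\le\mu(y)\qquad\text{and}\qquad\chi^-(w)\le\lambda(x).
\]
\end{definition}

Assume that the singularities in $\Lambda$ are hyperbolic. Let $\mu_\sigma$ be the largest value of $\mu$ on the regular points of $W^u(\sigma)\cap\CR(\Lambda)$, or $0$ if there are none. Define $\lambda_\sigma$ in the same way from $\lambda$ and $W^s(\sigma)$. For a regular point $x\in\Lambda$, the space $B^+(x)\subset N_x$ of \emph{forward bounded} vectors is defined as follows.
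\begin{itemize}
\item If $x\in W^s(\sigma)$ for a singularity $\sigma$, then $B^+(x)=\{v:\chi^+(v)\le\min\{\lambda(x),\mu_\sigma\}\}$.
\item Otherwise, $v\in B^+(x)$ if $|\psi_tv|$ is bounded on $\{t\ge0:\phi_tx\in Z\}$ for every compact set $Z$ of regular points.
\end{itemize}
The space $B^-(x)$ is $B^+(x)$ for $-G$. All these notions are invariant under the flow.

\begin{definition}
A \emph{bounded chain} is a sequence of non-zero vectors $v_j\in N_{x_j}$, $j=1,\dots,k$, over regular points of $\Lambda$, such that $v_1\in B^-(x_1)$, $v_k\in B^+(x_k)$, and $v_j$ is linked to $v_{j+1}$ for $j<k$. We allow $k=1$.

The set $\Lambda$ is \emph{singular quasi-hyperbolic} if its singularities are hyperbolic and it has no bounded chain.
\end{definition}

Without singularities, this says that $\psi_t$ has no non-zero bounded orbit, which is the classical condition of \cite{Ma,SS,CFS}.

\begin{maintheorem}\label{thmA}
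Every singular quasi-hyperbolic set $\Lambda$ is robustly expansive. More precisely, there are neighborhoods $U$ of $\Lambda$ and $\cV$ of $G$, and $\delta_0,K>0$, with the following property. Let $Y\in\cV$ and $\delta\le\delta_0$. If the $Y$-orbits of $x\in\Lambda_Y(U)$ and $y\in M$ are $\delta$-close by means of $h$, then $\phi^Y_{h(t_0)}y\in\phi^Y_{[t_0-K\delta,t_0+K\delta]}x$ for some $t_0$.
\end{maintheorem}

\subsection{The converse}

A saddle $\sigma$ is \emph{Lorenz-like} if $DG(\sigma)$ has a simple eigenvalue $-\lambda_c<0$ and the real part of every other eigenvalue has modulus greater than $\lambda_c$. It is \emph{reversed Lorenz-like} if it is Lorenz-like for $-G$. Following \cite{CLYZ,PYYZ}, we call $\Lambda$ \emph{multi-singular hyperbolic} if:
\begin{itemize}
\item $\psi_t$ has a dominated splitting $N^s\oplus N^u$ over the regular points of $\Lambda$, with $i=\dim N^s$ constant;
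\item there are $\eta,T>0$ and a compact isolating neighborhood of the singularities in $\Lambda$ such that $\|\psi_t|N^s_x\|\le e^{-\eta t}$ and $\|\psi_{-t}|N^u_{\phi_tx}\|\le e^{-\eta t}$ whenever $t\ge T$ and $x,\phi_tx\in\Lambda$ lie outside this neighborhood;
\item each singularity $\sigma\in\Lambda$ is either Lorenz-like of index $i+1$, with $\lambda\equiv\lambda_c$ on $\Lambda\cap W^s(\sigma)\setminus\{\sigma\}$, or reversed Lorenz-like of index $i$, with $\mu\equiv\lambda_c$ on $\Lambda\cap W^u(\sigma)\setminus\{\sigma\}$.
\end{itemize}
The conditions on $\lambda$ and $\mu$ say that $\Lambda$ meets the strong stable, respectively strong unstable, manifold of $\sigma$ only at $\sigma$.

\begin{maintheorem}\label{thmB}
Suppose that the singularities in $\Lambda$ are hyperbolic and that each regular class of $\Lambda$ is multi-singular hyperbolic. The following are equivalent.
\begin{enumerate}
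\item $\Lambda$ is singular quasi-hyperbolic.
\item $\Lambda$ is robustly expansive.
\item For some neighborhood $U$ of $\Lambda$, every $Y$ near $G$ is expansive on $\Lambda_Y(U)$, with $\delta$ allowed to depend on $Y$.
\end{enumerate}
\end{maintheorem}

Recall that $G$ is a \emph{star} vector field if all singularities and periodic orbits of all nearby fields are hyperbolic.

\begin{maincorollary}\label{corC}
For $G$ in an open and dense subset of the star vector fields, a compact invariant set is robustly expansive if, and only if, it is singular quasi-hyperbolic.
\end{maincorollary}

We have not proved that robust expansiveness forces the hypothesis of Theorem~\ref{thmB}. This would follow from a local version of the implication from the star property to multi-singular hyperbolicity, which Bonatti and da Luz asked about in \cite{BdL}.

\begin{conjecture}\label{conj}
Every robustly expansive compact invariant set is singular quasi-hyperbolic.
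\end{conjecture}

\subsection{Sectional-hyperbolic sets and other examples}

The set $\Lambda$ is \emph{partially hyperbolic} if $D\phi_t$ has a dominated splitting $T_\Lambda M=E^s\oplus E^{cu}$ with $E^s$ uniformly contracted. We put $d_s=\dim E^s$. The bundle $E^{cu}$ is \emph{sectionally expanding} over a compact invariant subset if, over that subset, area on the $2$-planes in $E^{cu}$ grows at a uniform exponential rate. When this holds over all of $\Lambda$ and the singularities are hyperbolic, $\Lambda$ is \emph{sectional-hyperbolic}.

\begin{maincorollary}\label{corD}
In each of the following cases $\Lambda$ is singular quasi-hyperbolic, hence robustly expansive.
\begin{enumerate}
\item $\Lambda$ is partially hyperbolic, its singularities are hyperbolic of index at most $d_s+1$, and $E^{cu}$ is sectionally expanding over each regular class.
\item $\Lambda$ is multi-singular hyperbolic.
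\end{enumerate}
\end{maincorollary}

Robust expansiveness in case (2) is the theorem of \cite{PYYZ}. Case (1) covers every sectional-hyperbolic set, attracting or not, including those which are not multi-singular hyperbolic (see \cite{AS} for examples). It gives \cite[Conjecture 1]{AC}, and it places no condition on the saddle values of singularities outside the regular classes.

\begin{remark}
Let $\sigma$ be a hyperbolic saddle with a one-dimensional unstable manifold, whose separatrices lie in the basin of a nonsingular hyperbolic attractor. The union of $W^u(\sigma)$ and the attractor is an attracting set. It has no links, and $B^-=0$ on the separatrices. So it is robustly expansive, whatever the eigenvalues of $\sigma$. In general it is neither sectional-hyperbolic nor multi-singular hyperbolic.
\end{remark}

\begin{remark}
The role of links is already visible for $m=3$. Let $P\ne P'$ be hyperbolic saddle periodic orbits and $\sigma$ a hyperbolic singularity of index $2$. Let $\Lambda$ consist of $P$, $\sigma$, $P'$, a transverse connection $\gamma$ from $P$ to $\sigma$, and a connection $\gamma'$ from $\sigma$ to $P'$. Let $w\neq0$ be a normal vector on $\gamma'$ tangent to $W^s(P')$. By Theorem~\ref{thmB}, $\Lambda$ is robustly expansive exactly when $\chi^-(w)>\lambda(\gamma)$.

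If the stable eigenvalues are real and distinct, this holds for connections in general position, even when $\sigma$ is a contracting Lorenz singularity. If they are complex it always fails, although no single orbit carries a bounded vector.
\end{remark}

\subsection{Organization of the text}

Section~\ref{sec:prelim} studies pairs of orbits near singularities. Theorem~\ref{thmA} and Corollary~\ref{corD} are proved in Section~\ref{sec:suff}. Theorem~\ref{thmB} and Corollary~\ref{corC} are proved in Section~\ref{sec:nec}.

\section{Preliminary results on pairs of orbits}\label{sec:prelim}

From now on the singularities in $\Lambda$ are hyperbolic.

\subsection{Local facts}

Fix a chart at each singularity $\sigma\in\Lambda$ and write $A=DG(\sigma)$. We use the following standard facts; see \cite[Chapter X]{Har} and \cite{HPS}.

If $A(t)\to A$ as $t\to+\infty$, then every non-zero solution of $\dot w=A(t)w$ has an \emph{exponent} $\lim\frac1t\log|w(t)|$. These exponents are the real parts of the eigenvalues of $A$, with the same multiplicities. Hence, for regular $x\in W^s(\sigma)$ and $r\ge0$,
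\begin{equation}\label{eq:dim}
\dim\{v\in N_x:\chi^+(v)\le r\}=\#\{\text{eigenvalues of $A$ with real part}\le r\}-1.
\end{equation}
The subspaces and strong stable manifolds determined by a gap in the real parts depend continuously on the point of $W^s_{loc}(\sigma)$ and on the vector field. In particular:
\begin{itemize}
\item[(F1)] Let $x\in W^s(\sigma)$ be regular, let $v\in N_x$, and let $Y\to G$ with $DY(\sigma_Y)=A$ at the continuation $\sigma_Y$. There are $x_Y\to x$ in $W^s(\sigma_Y)$ and $v_Y\to v$ with $\lambda(x_Y)\ge\lambda(x)$ and $\chi^+(v_Y)\le\chi^+(v)$. The forward orbit of $x_Y$ converges uniformly to that of $x$.
\end{itemize}
Choose closed balls $D_\sigma$ centered at the singularities, so small that the balls $2D_\sigma$ are disjoint and each carries a quadratic form which increases strictly along regular orbits. Compactness gives:
\begin{itemize}
\item[(F2)] Let $Y_n\to G$, and consider $Y_n$-arcs in $2D_\sigma$, of durations $T_n$, whose endpoints tend to regular points $a$ and $b$. Either $T_n$ converges and the arcs tend to a $G$-arc from $a$ to $b$, or $T_n\to\infty$, $a\in W^s(\sigma)$ and $b\in W^u(\sigma)$. In the second case the arcs tend, up to reparametrization, to $\cO^+(a)\cup\{\sigma\}\cup\cO^-(b)$, and they are uniformly near $\sigma$ on $[L,T_n-L]$ for large $L$ and $n$.
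\end{itemize}
The limit in (F2) depends only on $a$ and $b$. Therefore two arcs in $2D_\sigma$ are close if their endpoints are close and bounded away from $\sigma$. We use the time-reversed form of each statement freely.

\begin{lemma}\label{le:growth}
Let $w_n\neq0$ solve $\dot w=A_n(t)w$ on $[0,T_n]$, where $T_n\to\infty$, the $A_n$ are uniformly bounded, and $A_n$ is uniformly near $A$ on $[L,T_n-L]$ for large $L$ and $n$. Suppose that $w_n(t)/|w_n(0)|$ and $w_n(T_n-t)/|w_n(T_n)|$ converge, for each $t\ge0$, to functions with exponents $\alpha$ and $\beta$. Then all limit points of
\[
\frac1{T_n}\log\frac{|w_n(T_n)|}{|w_n(0)|}
\]
lie in $[\alpha,-\beta]$. The lower bound needs only the first convergence, and the upper bound only the second.
\end{lemma}

\begin{proof}
Take $r<\alpha$ which is not the real part of an eigenvalue. There is a quadratic form $Q$ such that $\frac d{dt}Q(e^{-rt}w)\ge|e^{-rt}w|^2$ along solutions of any linear equation whose matrix is near $A$. For the limit function $w$, we get $Q(e^{-rt}w(t))\to+\infty$. So for some large $L$, some $c>0$ and all large $n$, the inequality $Q(e^{-rt}w_n(t))\ge c|w_n(0)|^2$ holds at $t=L$. It persists up to $t=T_n-L$, which gives $|w_n(T_n)|\ge c'e^{rT_n}|w_n(0)|$. The upper bound follows by reversing time.
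\end{proof}

\subsection{Two orbits passing near a singularity}

Let $Y_n\to G$. Let $x_n:[0,T_n]\to2D_\sigma$ and $y_n:[0,T_n']\to2D_\sigma$ be $Y_n$-arcs with $T_n,T_n'\to\infty$. Suppose that both initial points tend to a regular point $a$, and both final points to a regular point $b$. Assume that the vectors
\[
y_n(0)-x_n(0)\qquad\text{and}\qquad y_n(T_n')-x_n(T_n)
\]
have lengths $d_n^->0$ and $d_n^+>0$, and that their directions tend to vectors $u^-$ and $u^+$ not parallel to $G$. Let $v^-\in N_a$ and $v^+\in N_b$ be the classes of $u^-$ and $u^+$.

\begin{proposition}\label{pr:passage}
\begin{enumerate}
\item If $\chi^+(v^-)>0$ and $\chi^-(v^+)>0$, then $v^-$ is linked to $v^+$.
\item If $d_n^+=O(d_n^-)$, then $\chi^+(v^-)\le\min\{\lambda(a),\mu(b)\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\chi^+(v^-)>0$ in both items. After exchanging the arcs and passing to a subsequence, $\tau_n=T_n'-T_n\ge0$ and $\tau_n\to\tau\in[0,\infty]$. Put $\theta_n=\min\{\tau_n,1\}$. We synchronize the arcs once at the entrance and once at the exit:
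\[
p_n(t)=y_n(t)-x_n(t),\qquad q_n(t)=y_n(t+\tau_n)-x_n(t),\qquad 0\le t\le T_n.
\]
Each of these solves a linear equation whose matrix is an average of $DY_n$ along a segment. By (F2), Lemma~\ref{le:growth} applies to both equations. We have
\[
|p_n(0)|=d_n^-,\quad |p_n(T_n)|\le d_n^++O(\theta_n),\quad
|q_n(T_n)|=d_n^+,\quad |q_n(0)|\le d_n^-+O(\theta_n).
\]
Now $p_n(t)/d_n^-\to D\phi_tu^-$, which has exponent $\chi^+(v^-)>0$. So the lemma gives $d_n^-=o(d_n^++\theta_n)$. In item (1) we likewise get $d_n^+=o(d_n^-+\theta_n)$, and in item (2) we have $d_n^+=O(d_n^-)$. In both cases $\theta_n>0$ and $d_n^\pm=o(\theta_n)$.

It follows that, for fixed $t$,
\[
p_n(T_n-t)=y_n(T_n'-\tau_n-t)-y_n(T_n'-t)+o(\theta_n).
\]
Thus $p_n(T_n-t)/\theta_n$ tends to a non-zero multiple of
\[
G(\phi_{-t}b),\qquad \phi_{-t-\tau}b-\phi_{-t}b,\qquad\text{or}\qquad \sigma-\phi_{-t}b,
\]
according as $\tau=0$, $0<\tau<\infty$ or $\tau=\infty$. Each of these is comparable in length to $\phi_{-t}b-\sigma$. For the second, note that in an adapted norm $\phi_{-\tau}$ contracts $W^u(\sigma)$ near $\sigma$ by a definite factor. So the limit has exponent $-\mu(b)$, and $|p_n(T_n)|$ is comparable to $\theta_n$. In the same way, $q_n(t)/\theta_n$ tends to a non-zero function of exponent $-\lambda(a)$.

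Let $\beta$ be the exponent of $t\mapsto D\phi_{-t}u^+$. By Lemma~\ref{le:growth}, along a subsequence,
\[
\chi^+(v^-)\le\lim\frac1{T_n}\log\frac{\theta_n}{d_n^-}\le\mu(b),
\qquad
\beta\le\lim\frac1{T_n}\log\frac{\theta_n}{d_n^+}\le\lambda(a).
\]
This proves (1), where $\beta=\chi^-(v^+)$. In (2) the first limit is at most the second, so $\chi^+(v^-)\le\lambda(a)$ as well.
\end{proof}

\subsection{Markings and traces}

Choose open neighborhoods $V_0$ and $V$ of the singularities in $\Lambda$, with $\overline{V_0}\subset V$. Take them so small that, for $z\in V$ and $Y$ near $G$, the arc $\phi^Y_{[-1,1]}z$ lies in some $\frac12D_\sigma$. We consider only orbits in a neighborhood of $\Lambda$ which contains no other singularities.

A \emph{marking} of a piece of $Y$-orbit $x(t)$ is a sequence of times $t_j$, indexed by an interval $J\subset\ZZ$, such that
\begin{itemize}
\item $t_{j+1}-t_j\ge\frac12$, and the \emph{marks} $x_j=x(t_j)$ lie outside $V_0$;
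\item each \emph{step} $x([t_j,t_{j+1}])$ either lasts at most $2$ or lies in some $D_\sigma$.
\end{itemize}
The \emph{standard marking} consists of the integers $t$ with $x(t)\notin V$. Each of its steps lasts $1$ or lies in some $\frac12D_\sigma$. If it has a last mark, the orbit stays in some $\frac12D_\sigma$ from then on.

A \emph{trace} is a sequence of non-zero normal vectors $w_j$ at the marks, of one of two kinds. A \emph{linear trace} is given by an orbit of $\psi^Y_t$. For the second kind, let $x(t)$ and $y(t)$ be complete orbits, $\delta$-close by means of $h$, with $\delta$ small, and give $x$ its standard marking. Flow boxes at the marks provide a uniform $K$ and unique $t_j'$ and $w_j\in N_{x_j}$ with
\[
y(t_j')=\exp_{x_j}w_j,\qquad |t_j'-h(t_j)|\le K\delta,\qquad |w_j|\le K\delta.
\]
If there is no mark, both orbits are the same singularity. In that case, and also when some $w_j=0$, the conclusion of Theorem~\ref{thmA} holds. In all other cases $(w_j)$ is a \emph{$\delta$-trace}.

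Consider traces $(x_j^n,w_j^n)_{j\in J_n}$ for fields $Y_n\to G$, with $0\in J_n$, whose marks accumulate only on $\Lambda$. Suppose that they are all linear, or that they are $\delta_n$-traces with $\delta_n\to0$. Along a subsequence, $J_n$ tends to an interval $J$, and the limits
\[
z_j=\lim x_j^n,\qquad v_j=\lim\frac{w_j^n}{|w_j^n|},\qquad
g_j=\lim(t^n_{j+1}-t^n_j),\qquad r_j=\lim\frac{|w^n_{j+1}|}{|w_j^n|}
\]
exist, the last two in $[0,\infty]$. We call this a \emph{limit trace}. When $g_j=\infty$, we say that it has a \emph{jump} at $j$, which \emph{lands} at $z_{j+1}$.

\begin{lemma}\label{le:limit}
A limit trace has the following properties.
\begin{enumerate}
\item If $g_j<\infty$, then $z_{j+1}=\phi_{g_j}z_j$ and $\psi_{g_j}v_j=r_jv_{j+1}$.
\item At a jump, $z_j\in W^s(\sigma)$ and $z_{j+1}\in W^u(\sigma)$ for some $\sigma$. Moreover $v_j\in B^+$, or $v_{j+1}\in B^-$, or $v_j$ is linked to $v_{j+1}$.
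\item If a jump at $j$ lands in $\CR(\Lambda)$ and $r_j<\infty$, then $v_j\in B^+$.
\item For $\delta_n$-traces, if $j=\max J$, then $v_j\in B^+$.
\item Let $J$ be unbounded above and $k\in J$. Suppose that $|w_j^n|\le2|w_k^n|$ for each $j\ge k$ and all large $n$. Suppose also that the first jump at an index $\ge k$, if any, lands in $\CR(\Lambda)$. Then $v_k\in B^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) This is clear for linear traces. For $\delta_n$-traces, the steps stay away from the singularities. So the time $t'$ near $h(t)$ at which $y$ crosses the normal disk at $x(t)$ is defined and continuous along the whole step. Hence $w^n_{j+1}$ is the image of $w_j^n$ under the holonomy along the step. These holonomies converge in the $C^1$ topology to a map with derivative $\psi_{g_j}$ at the origin.

(2), (3) For $\delta_n$-traces, apply (F2) and Proposition~\ref{pr:passage} to $x([t_j,t_{j+1}])$ and $y([t'_j,t'_{j+1}])$. For (3), note that $\mu(z_{j+1})\le\mu_\sigma$. For linear traces take as second arc the orbit of $\exp(\epsilon_nw_j^n)$, with $\epsilon_n$ so small that its final displacement is $\epsilon_nw^n_{j+1}$ up to a relative error $o(1)$.

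(4) Both points lie in $W^s_{loc}(\sigma_{Y_n})$, and these manifolds tend to $W^s_{loc}(\sigma)$ in the $C^1$ topology. So $\chi^+(v_j)=0$.

(5) If the first jump is at $j\ge k$, then $|w^n_j|/|w^n_k|$ has a positive limit by (1). So $r_j<\infty$, and (3) applies. If there is no jump, then $z_k$ does not converge to a singularity, and $|\psi_tv_k|\le2$ at all later marks. By (F2), each visit to a given compact set of regular points is within bounded time of a mark. So $v_k\in B^+$.
\end{proof}

The next lemma adapts the compactness argument of \cite{Ma,SS}.

\begin{lemma}\label{le:double}
Suppose that $B^+\cap B^-=0$ at the regular points of $\CR(\Lambda)$. There are a neighborhood $W_*$ of $\CR(\Lambda)$ and an integer $R$ such that, for $Y$ near $G$ and $\delta$ small, every linear trace or $\delta$-trace with marks $x_{k-R},\dots,x_{k+R}\in W_*$ satisfies
\[
\max_{|j-k|\le R}|w_j|>2|w_k|.
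\]
\end{lemma}

\begin{proof}
Otherwise we take counterexamples with $k=0$, $R\to\infty$, $\delta\to0$, $Y\to G$ and $W_*$ shrinking to $\CR(\Lambda)$. They have a limit trace indexed by $\ZZ$, with all marks in $\CR(\Lambda)$. Lemma~\ref{le:limit}(5) and its time reversal give $v_0\in B^+\cap B^-$.
\end{proof}

\section{Proof of robust expansiveness}\label{sec:suff}

\subsection{Proof of Theorem~\ref{thmA}}

Suppose that the theorem fails. Then there are $Y_n\to G$ and $\delta_n$-traces $(x^n_j,w^n_j)_{j\in J_n}$, with $\delta_n\to0$, along orbits in the $\frac1n$-neighborhood of $\Lambda$. We extract a bounded chain from them, passing to subsequences when needed. There is no bounded chain of length one, so Lemma~\ref{le:double} provides $R$ and an open set $W_*$.

\subsubsection*{Step 1: the marks outside $W_*$}
Their number is bounded. Otherwise two distinct marks on the $n$-th orbit would tend to the same point $z\in\Lambda\setminus W_*$. The arcs between them would give arbitrarily fine pseudo-orbits in $\Lambda$ from $z$ to $z$, whereas $z\notin\CR(\Lambda)$.

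Call an index \emph{exceptional} if its mark is outside $W_*$, if it is an endpoint of $J_n$, or if it is $0$. We can cover the exceptional indices by a fixed number of intervals of bounded length, the \emph{clusters}, whose mutual distances tend to infinity. The complementary intervals in $J_n$ are the \emph{gaps}. Each gap lies between two clusters or is a half-line.

\subsubsection*{Step 2: a direction for each gap}
In a gap, choose an index $k_0$ whose distance to the clusters tends to infinity. As long as the window $[k_l-R,k_l+R]$ lies in the gap, let $k_{l+1}$ maximize $|w^n_j|$ on this window. By Lemma~\ref{le:double}, $|w^n_{k_{l+1}}|>2|w^n_{k_l}|$. Hence $k_{l+1}$ lies outside the window of $k_{l-1}$, and it follows that $(k_l)$ is monotone. Also, $k_l$ maximizes $|w^n_j|$ on the interval between $k_l$ and $k_0$.

Say that the gap \emph{points} in the direction in which $(k_l)$ moves. We may assume that this does not depend on $n$. A half-line cannot point to infinity, because $|w_j^n|\le K\delta_n$. Take the first cluster which is not followed by a gap pointing right. Every gap adjacent to this cluster points towards it. Shift the indices so that the cluster contains $0$, and take a limit trace $(z_j,v_j)_{j\in J}$.

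\subsubsection*{Step 3: the ends of the chain}
We claim that $v_{j^+}\in B^+$ for some $j^+\ge0$. If no gap follows the cluster, this is Lemma~\ref{le:limit}(4).

Otherwise $J$ is unbounded above. There is an index $k$ beyond the cluster such that all jumps at indices $\ge k$ land in $\CR(\Lambda)$. This is clear if there are finitely many jumps at positive indices. If there are infinitely many, take $k$ so large that every singularity occurring in a jump from $k$ on occurs again later. The landing points then lie on heteroclinic cycles in $\Lambda$.

The sequence $(k_l)$ of the following gap moves left, by steps of at most $R$, until it is within $R$ of the cluster. So it has a term $j^+\in[k,k+R]$, which we may take independent of $n$. By Step 2, $|w^n_j|\le|w^n_{j^+}|$ for each $j\ge j^+$ and all large $n$. Lemma~\ref{le:limit}(5) proves the claim. By symmetry, $v_{j^-}\in B^-$ for some $j^-\le0$.

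\subsubsection*{Step 4: the links}
Among all pairs $j^-\le j^+$ with $v_{j^-}\in B^-$ and $v_{j^+}\in B^+$, choose one with $j^+-j^-$ minimal. At a jump $j\in[j^-,j^+)$ we then have $v_j\notin B^+$ and $v_{j+1}\notin B^-$. So $v_j$ is linked to $v_{j+1}$, by Lemma~\ref{le:limit}(2). Between jumps the vectors belong, up to scale, to a single orbit of $\psi_t$. Keeping one vector from each such block gives a bounded chain. This contradiction proves Theorem~\ref{thmA}. \qed

\subsection{Proof of Corollary~\ref{corD}}

\begin{proof}[Proof of item (1)]
We have $G\in E^{cu}$, since a non-zero $E^s$-component of $G$ would be unbounded in the past. Put $F=E^{cu}/\RR G\subset N$. If a regular $x\in\Lambda$ lies in $W^s(\sigma)$, the exponents on $E^{cu}_x$ are those of $A|E^{cu}_\sigma$, and that of $G(x)$ is negative. So $A|E^{cu}_\sigma$ has exactly one stable eigenvalue $-\lambda_c$, and $\lambda(x)=\lambda_c$.

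We first show that all the vectors of a bounded chain lie in $F$. If $w\in N_y\setminus F_y$, its $E^s$-component makes $|\psi_{-t}w|$ grow exponentially. If moreover $y\in W^u(\sigma)$, then $\chi^-(w)>0$, and domination gives $\chi^-(w)>\lambda_c$ when $\sigma$ has index $d_s+1$. In all cases $w\notin B^-(y)$, and no vector over $\Lambda$ is linked to $w$.

It remains to see that $F\cap B^+=0$. Let $0\ne v\in F_x$. If $x$ does not converge to a singularity, then $\omega(x)$ lies in a regular class. By continuity of $E^{cu}$, the area $|G(\phi_tx)|\,|\psi_tv|$ tends to infinity, so $v\notin B^+(x)$. If $x\in W^s(\sigma)$, then $\chi^+(v)>0$, which suffices when $\mu_\sigma=0$. When $\mu_\sigma>0$, the singularity is in a regular class, and sectional expansion at $\sigma$ gives $\chi^+(v)>\lambda_c=\lambda(x)$.
\end{proof}

Item (2) follows from the next lemma. Indeed, by induction all the vectors of a bounded chain would lie in $N^u$, while the last one lies in $N^s$.

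\begin{lemma}\label{le:msh}
On a multi-singular hyperbolic set, $B^+\subset N^s$ and $B^-\subset N^u$, with equality at chain recurrent points. If $v$ is linked to $w$, then $v\in N^s$ or $w\in N^u$.
\end{lemma}

\begin{proof}
Suppose that $x$ does not converge to a singularity. Its forward orbit leaves the isolating neighborhood at arbitrarily large times, and does so within bounded time of each visit to a given compact set of regular points. The contraction and expansion estimates then give $B^+(x)=N^s_x$.

Let $x\in W^s(\sigma)$ and $r\ge0$. A positive value of $\chi^+(v)$ is also the exponent of $|\psi_tv|$, because the directions of $D\phi_tv$ and $G(\phi_tx)$ approach the unstable and the stable space of $A$, respectively. Hence vectors outside $\{\chi^+\le r\}$ grow faster under $\psi_t$ than vectors inside. By domination, $N^s_x$ has the same property. So one of these two subspaces contains the other, and they coincide when their dimensions agree.

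Now let $\sigma$ be Lorenz-like; the other case is symmetric. For $x\in W^s(\sigma)$ we have $\lambda(x)=\lambda_c$, so $B^+(x)=\{\chi^+=0\}=N^s_x$ by \eqref{eq:dim}. For $y\in W^u(\sigma)$ the same count gives $\{\chi^-\le\lambda_c\}=N^u_y$. This space contains every $w$ to which some vector is linked. It also contains $B^-(y)$, and equals it when $\lambda_\sigma=\lambda_c$. The latter holds if $y$ is chain recurrent.
\end{proof}

\section{Bounded chains prevent robust expansiveness}\label{sec:nec}

In this section $\Lambda$ satisfies the hypothesis of Theorem~\ref{thmB}. On a regular class $C$, the spaces $B^\pm$ are the same whether computed in $C$ or in $\Lambda$. By Lemma~\ref{le:msh} they are $N^s$ and $N^u$, so Lemma~\ref{le:double} applies. In particular, periodic orbits near $C$ of fields near $G$ are hyperbolic, since a non-hyperbolic one would carry a bounded linear trace.

\subsection{Perturbation tools}

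We use three standard perturbations along an embedded regular arc, say from $a$ to $b$. The second is Franks' lemma for flows; see \cite{BGV}.
\begin{itemize}
\item[(P1)] Suppose that the arc carries $u\in N_a\setminus\{0\}$ to $u'$, and let $(p,v)\to(a,u)$ and $(q,v')\to(b,u')$. A perturbation of size $o(1)$, supported in a given neighborhood of an inner subarc, produces a nearby arc from $p$ to $q$ which carries $v$ to a multiple of $v'$.
\item[(P2)] A change of size $\epsilon$ in the generator of $\psi_t$ along the arc is produced by a perturbation of size $O(\epsilon)$ which vanishes on the arc and outside an arbitrarily thin tube. The constant does not depend on the arc.
\item[(P3)] A perturbation of size $o(1)$, supported in a tube of radius comparable to $r$, can displace the final point of the arc by any given $o(r)$. This is uniform over arcs near a fixed one.
\end{itemize}
In (P2) one adds a field which is linear in the normal coordinate and cuts it off. The terms which involve derivatives along the arc vanish with the width of the tube. This is why the constant is uniform even near singularities.

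\begin{theorem}[Connecting lemmas]\label{th:connect}
\mbox{}
\begin{enumerate}
\item \textup{(\cite{BC}; see \cite[Lemma 2.4]{SGW} for flows.)} Let $p,q$ be regular points of a chain transitive set. Let $W$ be a neighborhood of this set in which all singularities and periodic orbits are hyperbolic. An arbitrarily small perturbation supported in $W$ has an arc in $W$ from $p$ to $q$.
\item \textup{(\cite{Hay,WX,Wen}.)} Let $z$ be neither singular nor periodic, and let $\cU$ be a neighborhood of $G$. There are $T,\rho>1$ and a neighborhood $\cU_1$ of $G$ such that the following holds for all small $\delta$ and all $Y\in\cU_1$. Suppose that $p,q$ lie outside the tube $\phi^Y_{[0,T]}B(z,\delta)$, and that a forward arc from $p$ and a backward arc from $q$ reach $B(z,\delta/\rho)$. Then some field in $\cU$, equal to $Y$ outside the tube, has an arc from $p$ to $q$ in the union of the tube and these two arcs.
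\end{enumerate}
\end{theorem}

Item (1) is usually stated with all singularities and periodic orbits in $M$ hyperbolic. One reduces to that case by a Kupka--Smale perturbation outside a neighborhood of the set, which is undone afterwards.

\subsection{Realizing a link}

The following argument goes back to Ma\~n\'e and Bochi; see \cite{Bo}.

\begin{lemma}\label{le:steer}
For $\epsilon>0$ there are $\eta,\tau_0>0$ with the following property. Let $v(t)$ and $g(t)$ be non-zero orbits of $\psi_t$ over an embedded arc of duration $\tau\ge\tau_0$, with
\[
\frac{|g(\tau)|}{|g(0)|}\ge e^{-\eta\tau}\frac{|v(\tau)|}{|v(0)|}.
\]
Then a change of size $\epsilon$ in the generator carries $v(0)$ to a multiple of $g(\tau)$.
\end{lemma}

\begin{proof}
There is $\theta>0$ such that a change of size $\epsilon$ during unit time can turn a line by any angle up to $\theta$. If the lines of $v(t)$ and $g(t)$ are ever within $\theta$, turn one onto the other.

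Otherwise there is a projection $\Pi_t$ onto $\RR g(t)$ which kills $v(t)$ and has norm at most $1/\sin\theta$. Put $2\eta=\epsilon\sin\theta$. On $[0,1]$, turn $v$ by the angle $\theta$ towards $g$. On $[1,\tau-1]$, add $2\eta\Pi_t$ to the generator. At time $\tau-1$, the ratio of the $g$-component to the $v$-component is at least $ce^{\eta\tau}$, where $c>0$ does not depend on $\tau$. For large $\tau$, a last turn brings the vector onto the line of $g$.
\end{proof}

\begin{lemma}\label{le:splice}
Let $v\in N_x$ be linked to $w\in N_y$ at $\sigma$, with $x$ and $y$ on distinct orbits, and let $O$ be a small neighborhood of $\sigma$. An arbitrarily small perturbation supported in $O$ has an arc from $x$ to $y$, contained in $O\cup\cO^+(x)\cup\cO^-(y)$, which carries $v$ to a multiple of $w$.

If the field is linear near $\sigma$, and $y$ converges to $\sigma$ or to a periodic orbit, then the perturbation can be chosen to vanish near the closure of $\cO^+(y)$.
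\end{lemma}

\begin{proof}
Make the field linear in a tiny ball around $\sigma$. By (F1) and (P1), a further small change in $O$ restores the convergence of both orbits to $\sigma$ and the two inequalities of the link. So we assume that the field is $\dot z=Az$ near $\sigma=0$, with orthogonal stable and unstable spaces.

Take $a\in\cO^+(x)$ and $b\in\cO^-(y)$ near $0$, transport $v$ and $w$ to these points, and write $\lambda=\lambda(a)$, $\mu=\mu(b)$. Consider the arc
\[
z_T(t)=e^{tA}a+e^{(t-T)A}b,\qquad 0\le t\le T,
\]
whose endpoints tend to $a$ and $b$ as $T\to\infty$. Its velocity is $g^s+g^u$, where $g^s=Ae^{tA}a$ and $g^u=Ae^{(t-T)A}b$. The class $g$ of $g^u$ is an orbit of $\psi_t$, and
\[
|g(t)|=\frac{|g^s|\,|g^u|}{|g^s+g^u|}=e^{o(T)}\min\{e^{-\lambda t},e^{-\mu(T-t)}\}.
\]
Fix $0<c<\min\{\lambda,\mu\}/(\lambda+\mu)$. Over $[0,cT]$, the vector $g$ grows by the factor $e^{\mu cT+o(T)}$. The class of $e^{tA}v$ grows by at most $e^{\chi^+(v)cT+o(T)}$. Since $\chi^+(v)\le\mu$, Lemma~\ref{le:steer} and (P2) carry $v$ onto the line of $g$ when $T$ is large. Since $\chi^-(w)\le\lambda$, the same argument in reversed time carries the line of $g$ to that of $w$ over $[(1-c)T,T]$.

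Finally, use (P1) on fixed arcs just before $a$ and just after $b$ to join $z_T$ to the given orbits and vectors. For the last assertion, take $a$ and $b$ in a ball where $\cO^+(y)$ has no point outside the stable space. The three compact arcs along which we perturbed then miss the closure of $\cO^+(y)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB} and Corollary~\ref{corC}}

Call a non-zero vector $v\in N_x$ \emph{terminal} if $v\in B^+(x)$. Call it terminal also if $x$ converges to a Lorenz-like singularity $\sigma$ of a regular class, with $\lambda(x)>\lambda_c$ and $\chi^+(v)\le\mu_\sigma$. The \emph{initial} vectors are the terminal vectors of $-G$.

Let $C$ be a class, and let $x\notin C$ satisfy $\omega(x)\subset C$. We say that $v\in N_x$ is \emph{realizable} if, for every neighborhood $W$ of $C$ and every $\epsilon>0$, there are
\begin{itemize}
\item a field $Y$ which is $\epsilon$-close to $G$ and equal to $G$ outside $W$;
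\item a pair $(x',v')$, $\epsilon$-close to $(x,v)$, such that the forward $Y$-orbit of $x'$ lies in the union of $W$ and the $\epsilon$-neighborhood of $\cO^+(x)$;
\item points $z_r=\exp_{x'}(rv'+o(r))$, for all small $|r|$, whose forward $Y$-orbits are $o(1)$-close to that of $x'$ as $r\to0$.
\end{itemize}
This property is invariant under $\psi_t$.

\begin{proposition}\label{pr:ends}
Every terminal vector over a point of $\Lambda\setminus\CR(\Lambda)$ is realizable.
\end{proposition}

We prove this in Subsection~\ref{sec:ends}, and first draw the consequences.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Theorem~\ref{thmA} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. Suppose that $\Lambda$ has a bounded chain, and let $U$ be a neighborhood of $\Lambda$. Choose a shortest sequence $v_j\in N_{x_j}$, $j=1,\dots,k$, of successively linked vectors over $\Lambda$, with $v_1$ initial and $v_k$ terminal.

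\emph{No $x_j$ is chain recurrent.} On a regular class, terminal vectors lie in $N^s$ and initial vectors in $N^u$. This settles the case $k=1$. Otherwise, by symmetry, it suffices to consider a chain recurrent $x_j$ with $j>1$. Let $\sigma=\alpha(x_j)$. Then $\chi^+(v_{j-1})\le\mu(x_j)\le\mu_\sigma$. If $\sigma$ is reversed Lorenz-like, or Lorenz-like with $\lambda(x_{j-1})>\lambda_c$, then $v_{j-1}$ is terminal. In the remaining case
\[
\chi^-(v_j)\le\lambda(x_{j-1})=\lambda_c=\min\{\mu(x_j),\lambda_\sigma\},
\]
so $v_j$ is initial. Both conclusions contradict minimality.

It follows that the classes $C_0\supset\alpha(x_1)$ and $C_j\supset\omega(x_j)$, $1\le j\le k$, are pairwise distinct. Apply Lemma~\ref{le:splice} in disjoint small neighborhoods of the singularities $\omega(x_j)$, $j<k$. We obtain an embedded arc $\Gamma_0$ in the interior of $U$, from $x_1$ to $x_k$, which carries $v_1$ to a multiple of $v_k$. If $k=1$, we use an arc of the orbit of $x_1$ and let $x_1,x_k$ denote its endpoints. The field is unchanged near $C_0\cup\cO^-(x_1)$ and near $\cO^+(x_k)\cup C_k$. These sets meet $\Gamma_0$ only at its endpoints.

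Fix a small flow box around an inner subarc of $\Gamma_0$. Apply Proposition~\ref{pr:ends} to $v_k$, and its time reversal to $v_1$. Take the neighborhoods of $C_0$ and $C_k$ disjoint from each other and from $\Gamma_0$. Take them, and $\epsilon$, so small that the resulting half-orbits stay well inside $U$ and away from the box. We get pairs $(x_1',v_1')$, $(x_k',v_k')$ and families of points $z_r^-$, $z_r^+$. By (P1) in the box, we may put $x_1'$ and $x_k'$ on one orbit $\Gamma$ which carries $v_1'$ to $cv_k'$, with $c\ne0$. This orbit crosses the box only once.

The holonomy along $\Gamma$ sends $z_r^-$ to within $o(r)$ of $z^+_{cr}$. For each $r=4^{-n}$ with $n\ge n_0$, remove this error by (P3) inside the box, in a tube around the orbit of $z_r^-$ whose radius is a small multiple of $r$. The tubes are disjoint from each other and from $\Gamma$, and the sizes of the perturbations tend to zero. So their sum is a $C^1$ field, which is small when $n_0$ is large.

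For the resulting field $Y$, the orbits of the points $z^-_{4^{-n}}$ lie in $U$ and are $o(1)$-close to $\Gamma$. They differ from $\Gamma$, since they cross the box along other arcs. Hence $Y$ is not expansive on $\Lambda_Y(U)$. As $Y$ is arbitrarily close to $G$, condition (3) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
We use the theorem of \cite{BdL}, as formulated in \cite{CLYZ}. For an open and dense set of star fields, the chain recurrent set is a union of hyperbolic singularities and multi-singular hyperbolic sets. Each regular class of $\Lambda$ lies in one of the latter and inherits the property. The definition in \cite{CLYZ} agrees with ours on such a class, since each of its singularities has both incoming and outgoing orbits. So Theorem~\ref{thmB} applies.
\end{proof}

\subsection{Realizing the ends}\label{sec:ends}

We prove Proposition~\ref{pr:ends}. Let $v\in N_x$ be terminal and let $C$ be the class containing $\omega(x)$. We may take $W$ so small that $x\notin\overline W$.

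\subsubsection{Orbits which converge to a singularity}\label{sec:singend}

Let $x\in W^s(\sigma)\setminus C$. In this part we do not need $x\in\Lambda$. If $\chi^+(v)=0$, take $Y=G$ and a curve $z_r$ in $W^s(\sigma)$. Otherwise $C$ is regular and $\chi^+(v)\le\mu_\sigma$. Moreover, either $\sigma$ is reversed Lorenz-like, or it is Lorenz-like and $\lambda(x)>\lambda_c$. Let $d$ be its index.

\begin{lemma}\label{le:loop}
An arbitrarily small perturbation $Y$, supported in $W$ and linear with matrix $A$ near $\sigma_Y$, has an orbit $\ell\subset W^u(\sigma_Y)\cap W^s(P)$, contained in $W$, with $\mu(\ell)\ge\mu_\sigma$. Here $P=\sigma_Y$ if $\sigma$ is Lorenz-like. Otherwise $P$ is a hyperbolic periodic orbit with $\dim W^s(P)\ge d+1$.
\end{lemma}

\begin{proof}
We first create a homoclinic loop. Choose regular points $y\in C\cap W^u(\sigma)$ with $\mu(y)=\mu_\sigma$, and $a\in C\cap W^s(\sigma)$. If they lie on one orbit, linearize near $\sigma$ and use (F1) and (P1).

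If not, Theorem~\ref{th:connect}(1) gives $Y_n\to G$ with arcs from $y$ to $a$. Make $Y_n$ linear with matrix $A$ in a tiny ball around $\sigma_{Y_n}$ which misses this arc. By (F1), there are $y_n\to y$ in the unstable manifold, with $\mu(y_n)\ge\mu_\sigma$, and $a_n\to a$ in the stable manifold. Apply Theorem~\ref{th:connect}(2) at $y$, to join the backward orbit of $y_n$ to $a$. Apply it again at $a$, to join the new orbit to the forward orbit of $a_n$. The first perturbation is chosen inside the neighborhood $\cU_1$ required by the second. Thin tubes lie in $W$ and leave these two orbits unchanged near $\sigma$. We get a loop with $\mu\ge\mu_\sigma$, which finishes the Lorenz-like case.

In the reversed case we unfold the loop, using Shilnikov's cross-form of the return map \cite{Sh}. Write the linear field as
\[
\dot p=A^sp,\qquad\dot c=\lambda_cc,\qquad\dot q=A^uq,\qquad p\in\RR^d.
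\]
In adapted norms, $\|e^{tA^s}\|$ and $\|e^{-tA^u}\|$ are at most $e^{-\kappa\lambda_ct}$ for some $\kappa>1$. By (P1), the loop may be assumed to leave through a point $(0,c_*,q_*)$ with $c_*\neq0$, say $c_*>0$. It returns through a point $(p_*,0,0)$. As sections take $\{c=c_*\}$ at the exit and, at the entrance, a transverse hyperplane defined by a condition on $p$ alone. Write the holonomy along the loop as $(p,q)\mapsto(\bar p,\bar c,\bar q)$. By (P2), we may assume that $\partial\bar q/\partial q$ is invertible.

Use (P1) to send $(0,q_*)$ to $(p_*,s,0)$, with $s>0$ small. By the implicit function theorem, the new holonomy is described by
\[
(\bar p,\bar c,q)=F_s(p,\bar q),\qquad F_s(0,0)=(p_*,s,q_*),
\]
where $F_s$ is Lipschitz near $0$, uniformly in $s$. Given a sequence $(p_j,\bar q_j)_{j\ge0}$, put $(\bar p_j,\bar c_j,q_j)=F_s(p_j,\bar q_j)$. The sequence describes an orbit which turns forever near the loop if all $\bar c_j>0$ and
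\begin{equation}\label{eq:cross}
p_{j+1}=e^{T_jA^s}\bar p_j,\qquad \bar q_j=e^{-T_jA^u}q_{j+1},\qquad\text{where }\ T_j=\frac1{\lambda_c}\log\frac{c_*}{\bar c_j}.
\end{equation}
Fix $1<\beta<\kappa$ and restrict to $|p_j|,|\bar q_j|\le s^\beta$. Then $\bar c_j=s+O(s^\beta)>0$. The right-hand sides of the first two equations in \eqref{eq:cross} are $O(s^\kappa)$, with Lipschitz constant $O(s^{\kappa-1})$.

By the contraction principle, \eqref{eq:cross} has a solution for each $p_0$ with $|p_0|\le s^\beta$. It also has a constant solution, which gives a periodic orbit $P$. This orbit is near $C$, hence hyperbolic. Let $e_j$ be the supremum, over indices $\ge j$, of the distance from a solution to the constant one. Then $e_{j+1}=O(s^{\kappa-1})e_j$, so every solution lies in $W^s(P)$. The exit section thus meets $W^s(P)$ in a set which projects onto a $d$-dimensional disk. So $\dim W^s(P)\ge d+1$. The solution with $p_0=0$ gives the required orbit $\ell$, with $\mu(\ell)=\lambda_c=\mu_\sigma$.
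\end{proof}

Take $y\in\ell$. Let $e$ be the number of stable eigenvalues of $A$ with real part at least $-\lambda(x)$. By \eqref{eq:dim}, the space $\{w\in N_y:\chi^-(w)\le\lambda(x)\}$ has dimension $m-d-1+e$. In the Lorenz-like case, $e\ge2$ and the image of $T_yW^s(P)$ in $N_y$ has dimension $d-1$. In the reversed case, $e\ge1$ and this image has dimension at least $d$. In both cases the dimensions add up to at least $m>\dim N_y$. So the two spaces share a vector $w\ne0$.

By (F1), some pair $(x',v')$ near $(x,v)$ has $v'$ linked to $w$ for the field $Y$. The orbit of $x'$ is not $\ell$, because $x'\notin W$. After the perturbation of Lemma~\ref{le:splice}, the point $x'$ lies in $W^s(P)$ and $v'$ is tangent to this manifold. A curve $z_r$ in $W^s(P)$ shows that $v$ is realizable.

\subsubsection{Orbits which do not converge to a singularity}

Now $C$ is regular and $v\in B^+(x)$. The point $x$ need not have a local stable manifold, because its orbit may come very close to singularities. We show that either the points $z_r$ exist for $G$ itself, or the previous case applies arbitrarily near $x$.

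Put $i=\dim N^s$. Extend the continuous bundles $N^s$ and $N^u$ to a neighborhood of $C\setminus V_0$.

\begin{lemma}\label{le:cone}
There are a neighborhood $W_0\subset W_*$ of $C$ and $\eta,L>0$ with the following property. If a linear trace $w_0,\dots,w_n$ of $G$ has its marks in $W_0$, and $w_n$ is within angle $\eta$ of $N^s$, then $|w_j|\le L|w_0|$ for all $j$.
\end{lemma}

\begin{proof}
Take counterexamples with $W_0$ shrinking to $C$, $\eta\to0$ and $L\to\infty$. Shift the indices so that the longest vector has index $0$, and pass to a limit trace. Its marks lie in $C$.

If $v_j\in N^u$, then $v_{j+1}\in N^u$. This is clear unless $j$ is a jump. At a jump, $v_j\notin B^+$ forces $r_j=\infty$ by Lemma~\ref{le:limit}(3). The time reversal of that item then gives $v_{j+1}\in B^-=N^u$.

Next, $v_j\in N^u$ for some $j\le0$. If $J$ is unbounded below, this holds for $j=0$ by Lemma~\ref{le:limit}(5). Otherwise, since $L\to\infty$, we have $r_{j-1}=\infty$ for some $j\le0$, and then $v_j\in N^u$ as before.

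So $v_j\in N^u$ for all $j\ge0$. However, if $J$ has a last element, then the last vector is in $N^s$. If it has none, then $v_0\in N^s$ by Lemma~\ref{le:limit}(5).
\end{proof}

Replace $x$ by a forward iterate so that its standard marks $x=x_0,x_1,\dots$ lie well inside $W_0$. We claim that
\begin{equation}\label{eq:dimB}
\dim B^+(x)\le i.
\end{equation}
The linear trace $(w_j)$ of a non-zero vector in $B^+(x)$ is bounded. Lemma~\ref{le:double} gives $\limsup|w_j|\ge2\limsup|w_j|$, so $w_j\to0$. If $w_0\in N^u_x$, then the time reversal of Lemma~\ref{le:cone} gives $|w_0|\le L|w_j|$ for all $j$. Hence $B^+(x)\cap N^u_x=0$, which proves \eqref{eq:dimB}.

Let $\Sigma_j$ be the open normal disk at $x_j$ of a fixed small radius, identified with a ball in $N_{x_j}$. Let $\Omega_n\subset\Sigma_0$ be the set of points $z$ whose orbit has a marking $H_0z=z,H_1z,\dots,H_nz$ with $H_jz\in\Sigma_j$, subject to the following rule. Where the step of $x$ lasts $1$, the step of $z$ is the nearby holonomy arc. Where the step of $x$ is longer, and so lies in $\frac12D_\sigma$, the step of $z$ lies in $D_\sigma$.

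By (F2), steps of the second kind are close to those of $x$ and cross $\Sigma_{j+1}$ only once. So $\Omega_n$ is an open neighborhood of $x$, and the $H_j$ are local diffeomorphisms. Their derivatives are given by $\psi_t$, up to almost isometric identifications. Put
\[
Z_n=\{z\in\Omega_n:H_nz\in N^s_{x_n}\}.
\]
This is an $i$-dimensional $C^1$ submanifold through $x$, closed in $\Omega_n$. By Lemma~\ref{le:cone},
\begin{equation}\label{eq:bound}
|DH_ju|\le2L|u|\qquad\text{for }u\in T_zZ_n,\ j\le n.
\end{equation}
Thus every limit of $T_zZ_n$, as $z\to x$ and $n\to\infty$, is contained in $B^+(x)$. By \eqref{eq:dimB}, $T_zZ_n\to B^+(x)$. Hence, for large $n$ and in a fixed neighborhood of $x$, the orthogonal projection $Z_n\to B^+(x)$ is a local diffeomorphism with uniformly bounded inverse derivative.

For small $|r|$, lift the segment from $0$ to $rv$ to a path in $Z_n$ starting at $x$, as far as possible. By \eqref{eq:bound}, the points $z$ of this path satisfy
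\begin{equation}\label{eq:follow}
d(H_jz,x_j)=O(|r|),\qquad\text{uniformly in }j\le n.
\end{equation}
By (F2), a limit $z$ of points satisfying \eqref{eq:follow} can fail to lie in $\Omega_n$ only because the duration of some step tends to infinity. Then $z\in\Omega_j\setminus\Omega_{j+1}$ and $H_jz\in W^s_{loc}(\sigma)$, for some $j$ and $\sigma$. We say that such a point is \emph{captured}.

If one of the lifts stops early, its limit point is captured. Otherwise let $z_r$ be a limit point, as $n\to\infty$, of the endpoints of the lifts. Either $z_r$ is captured, or it lies in every $\Omega_n$. This leaves two cases.

\emph{Case 1: for all small $|r|$, the point $z_r$ exists and lies in every $\Omega_n$.} Since $T_zZ_n\to B^+(x)$, we have $z_r=rv+o(r)$. By \eqref{eq:follow} and (F2), the forward orbits of $x$ and $z_r$ are $o(1)$-close. So $v$ is realizable with $Y=G$.

\emph{Case 2: captured points $z$ arise along a sequence $r\to0$.} These points tend to $x$. Their indices $j$ tend to infinity, because each $\Omega_n$ is a neighborhood of $x$. We may assume that $\sigma$ is fixed. By \eqref{eq:follow}, the points $H_jz$ accumulate only on $C\cap W^s_{loc}(\sigma)$.

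Over $W^s(\sigma)\setminus\{\sigma\}$, let $E$ be the bundle $\{\chi^+=0\}$ if $\sigma$ is Lorenz-like, and $\{\chi^+\le\lambda_c\}$ if it is reversed Lorenz-like. It is invariant, continuous on $W^s_{loc}(\sigma)\setminus\{\sigma\}$, and equal to $N^s$ on $C$. So Lemma~\ref{le:cone} gives the bound \eqref{eq:bound} for vectors of $E_z$, up to the index $j$. As before, $E_z\to B^+(x)$. In particular $v$ is a limit of vectors in $E_z$, and these are realizable by \S\ref{sec:singend}.

Finally, the forward orbit of $z$ follows that of $x$ up to the $j$-th mark, and afterwards follows an orbit of $C$, with errors tending to zero. Hence $v$ is realizable too. This completes the proof of Proposition~\ref{pr:ends}. \qed

\end{document}
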